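\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\op}[1]{\operatorname{#1}}
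\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\SelBK}{\operatorname{Sel}_{\operatorname{BK}}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\tp}{{}^{\mathrm t}}

\numberwithin{equation}{section}

\begin{document}

\title[Deformations with prescribed Tate--Shafarevich groups]{Deformations of Galois representations with prescribed Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a sufficiently large prime. We construct geometric Galois representations, with values in a reductive group, for which the Bloch--Kato Selmer groups of finitely many given irreducible symplectic representations are determined simultaneously. Each Selmer group has corank at most one. The Tate--Shafarevich groups are arbitrary groups of the form $M\oplus M$, with $M$ a finite abelian $p$-group, and can be chosen independently of each other. For instance, for $p\geq 7$ we prescribe the Tate--Shafarevich groups of all odd symmetric powers of degree at most $p-4$ of a single newform. The result also applies to triple products, to symplectic and spin groups, and to $E_7$.
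\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $F$ be a number field and $p$ an odd prime. Let $T$ be a Galois stable $\Z_p$-lattice in a geometric representation of $\op{G}_F:=\op{Gal}(\bar F/F)$, equipped with a perfect alternating pairing into $\Z_p(1)$, and put $A:=T\otimes\Q_p/\Z_p$. The Tate--Shafarevich group $\Sh(A/F)$ is the quotient of the Bloch--Kato Selmer group $\SelBK(A/F)$ by its maximal divisible subgroup. By a theorem of Flach \cite{Flach} it has the form $M\oplus M$. One would like to know whether there is any other constraint.

For elliptic curves, the heuristics of \cite{Delaunay, BKLPR} predict that there is none. Over $\Q$, however, the $p$-rank of $\Sh$ is known to be unbounded only for $p\in\{2,3,5,7,13\}$; see Matsuno \cite{Matsuno} and the account in \cite{BC}. Flynn and Shnidman \cite{FS} treat every $p$ using abelian varieties of higher dimension. For modular forms, Le Hung and Li \cite{LHL} obtain arbitrary $2$-Selmer ranks by raising the level. Ghate and Ray \cite{GR} deform reducible representations to obtain, for $p\geq5$, forms of weight $2$ with $\dim\SelBK(A/\Q)[p]$ arbitrarily large. Their theorem does not determine whether the Selmer classes come from the divisible part or from $\Sh$. Smith \cite{Smith} determines the distribution of Selmer groups for a wide class of Galois modules under twists by characters of order $p$, but for odd $p$ such twists do not preserve the symplectic structure.

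In this article we show that duality is the only constraint, for a large class of monodromy groups of arbitrary rank. We also show that the Tate--Shafarevich groups of different symplectic constructions on one Galois representation satisfy no relation among themselves.

Let $H$ be a split, simply connected, semisimple group, and let $G:=H\rtimes\Gm$, where $\Gm$ acts through the half sum of the positive coroots. Let $\nu:G\to\Gm$ be the projection. For $H=\op{SL}_2$ this gives $G=\op{GL}_2$ and $\nu=\det$. An irreducible symplectic representation $V$ of $H$ extends to a representation of $G$ with multiplier $\nu$ (see \S\ref{ss group}). If $\rho:\op{G}_F\to G(\Z_p)$ is such that $\nu\circ\rho$ is the cyclotomic character $\chi$, we write $A_V(\rho)$ for the associated divisible Galois module. Let $h(V)$ be the number of irreducible constituents of $V$ under a principal $\op{SL}_2$.

\begin{theorem}\label{main thm}
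Assume that the Weyl group of $H$ contains $-1$. Let $V_1,\dots,V_l$ be pairwise non-isomorphic irreducible symplectic representations of $H$. For every sufficiently large prime $p$ there is a totally real field $F$ with the following property. Given any finite abelian $p$-groups $M_1,\dots,M_l$, there are infinitely many surjective geometric representations $\rho:\op{G}_F\to G(\Z_p)$, ordinary above $p$ and with $\nu\circ\rho=\chi$, such that for all $i$
\[
\SelBK(A_{V_i}(\rho)/F)\simeq(\Q_p/\Z_p)^{r_i}\oplus M_i\oplus M_i,\qquad r_i\in\{0,1\}.
\]
If $h(V_1)$ is odd, then $r_1$ may be prescribed as well.
\end{theorem}

The last assertion applies to the standard representation of $\op{Sp}_{2g}$, for which $h=1$, and to the $56$-dimensional representation of $E_7$, for which $h=3$. The field $F$ serves only to supply a residual representation. When $H$ is a power of $\op{SL}_2$ we can take $F=\Q$, and the representations are modular. For a tuple $\bn=(n_1,\dots,n_t)$ of non-negative integers, put $|\bn|:=\sum n_j$.

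\begin{theorem}\label{modular thm}
Let $p\geq7$ and $t\geq1$. For every $\bn$ with $|\bn|$ odd and at most $p-4$, let $M_\bn$ be a finite abelian $p$-group. Then there are infinitely many tuples $(f_1,\dots,f_t)$ of newforms of weight $2$ and trivial character, each with an ordinary prime above $p$ whose Tate module $T_j$ is free of rank $2$ over $\Z_p$, such that the modules
\[
A_\bn:=\Big(\bigotimes_{j=1}^t\op{Sym}^{n_j}T_j\Big)\Big(\frac{1-|\bn|}{2}\Big)\otimes\Q_p/\Z_p
\]
satisfy
\[
\op{corank}\SelBK(A_\bn/\Q)\leq1\quad\text{and}\quad\Sh(A_\bn/\Q)\simeq M_\bn\oplus M_\bn
\]
for all these $\bn$ at once. The corank may also be prescribed for one $\bn$ of the form $(n,0,\dots,0)$ or $(1,1,1,0,\dots,0)$.
\end{theorem}

Both statements follow from Theorem \ref{main thm aux}, which finds such representations in every $p$-adic neighbourhood of a given one. We do not settle the problem for elliptic curves over $\Q$: as in \cite{GR}, we have no control over the degree of the field of Fourier coefficients. Also, our residual representations are surjective, so the reducible ones considered in \cite{GR} are not covered.

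\subsection{Methodology}
We begin with a lift $\rho^\circ$ and allow ramification of Steinberg type at a finite set $Q$ of new primes, without changing $\rho^\circ$ modulo a high power of $p$. If the monodromy at $q\in Q$ is regular nilpotent, then the unramified local condition at $q$ is replaced by a transverse one, for all symplectic $V$ at the same time. For $\op{GL}_2$ and its standard representation this is the mechanism of Bertolini and Darmon \cite{BD}, used further in \cite{Howard, Zhang}. The new Selmer group is the kernel of an alternating matrix, with a block of size $h(V)$ for each pair of primes.

The blocks on the diagonal are not governed by Chebotarev conditions, and we do not control them. We extend a density argument of Khare, Larsen and Ramakrishna \cite{KLR} to show that the diagonal blocks can be fixed first and all blocks linking distinct new primes chosen afterwards. A Pfaffian and a Schur complement then show that this suffices to produce any kernel of the right parity. The same selection argument, applied to the adjoint representation, gives a lift with regular monodromy along $Q$. The extra primes needed for that step are chosen to have no local cohomology with coefficients in any $V_i$.

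The lifting method is Ramakrishna's \cite{Ram}, in the form given by Taylor \cite{Taylor} and extended to reductive groups in \cite{Patrikis, FKP}. Forcing ramification by means of two further primes is an idea of Khare and Ramakrishna \cite{KR}; see also \cite{Nikoloski}. The behaviour of Bloch--Kato Selmer groups under deep congruences is also studied by Min \cite{Min}.

\subsection{Organization}
Section \ref{s 2} introduces the group $G$ and collects the properties of Selmer groups that we need. In section \ref{s 3} we vary the local conditions at Steinberg primes, keeping the Galois module fixed. Section \ref{s 4} constructs the deformations and computes their Bloch--Kato local conditions. The theorems are proved in section \ref{s 5}.

\section{Selmer groups of symplectic representations}\label{s 2}

In this section we fix the group theoretic setting and recall some facts about Selmer groups, for which we refer to \cite{BK, Rubin}.

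\subsection{The group $G$}\label{ss group}
Regard $H$ as a pinned group over $\Z$. Let $\eta:\Gm\to H$ be the sum of the positive coroots and let $\delta:\Gm\to G$ be the inclusion of the second factor. Thus $\nu\circ\delta=\op{id}$, and $\delta(x)$ acts on a root space of height $j$ by $x^j$. The cocharacter $\zeta(x):=\delta(x^2)\eta(x)^{-1}$ is central. We put $z:=\zeta(-1)=\eta(-1)$. Let $B$ be the standard Borel subgroup of $G$ and $\mathbb T$ its torus.

For a representation $W$ of $G$, let $W^{(j)}$ be the subspace on which $\delta(x)$ acts by $x^j$. We call the $j$ with $W^{(j)}\neq0$ the \emph{degrees} of $W$. Put $W^*:=W^\vee\otimes\nu$, so that $W^{(j)}$ is dual to $W^{*(1-j)}$. Let $\g$ be the Lie algebra of $H$ over $\F_p$. A \emph{factor} $\h$ of $\g$ is the Lie algebra of an almost simple factor of $H$.

Let $V$ be an irreducible symplectic representation of $H$ over $\Q$. Then $z$ acts by $-1$ \cite[VIII, \S7.5]{Bourbaki}, so the weights of $\eta$ on $V$ are odd. We extend $V$ to $G$ by declaring $V^{(j)}$ to be the subspace of $\eta$-weight $2j-1$. Then $\zeta(x)$ acts by $x$, and the alternating form identifies $V$ with $V^*$. Suppose that $N$ is a linear combination of the simple root vectors in characteristic zero, with all coefficients non-zero. Then $N$ belongs to a principal $\mathfrak{sl}_2$ whose semisimple element is the derivative of $\eta$. Hence
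\begin{equation}\label{lefschetz}
N:V^{(0)}\to V^{(1)}\text{ is bijective,}\qquad \dim V^{(0)}=h(V)\geq1.
\end{equation}

From now on we fix pairwise non-isomorphic irreducible symplectic representations $V_1,\dots,V_l$, and lattices $\Lambda_i\subset V_i$ stable under the group scheme $G$.

\begin{definition}\label{admissible}
A prime $p$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item The $H(\F_p)$-modules $\Lambda_i/p$ are absolutely irreducible and pairwise non-isomorphic.
\item Every factor $\h$ is absolutely irreducible under $H(\F_p)$, and $H^1(G(\F_p),\h)=0$.
\item Every degree $j$ of $\g$, of $\g^*$ and of the $V_i$ satisfies $|j|<(p-1)/2$.
\end{enumerate}
\end{definition}

All large primes are admissible. Indeed, a given Weyl module is irreducible for large $p$, and Steinberg's restriction theorem gives (1) and the first half of (2). A finite group without non-trivial normal $p$-subgroups has no $H^1$ on a faithful module of dimension at most $p-3$ \cite[Theorem A]{Guralnick}, and this gives the rest of (2). If $H=\op{SL}_2^t$ and the $V_i$ are of the form $\bigotimes\op{Sym}^{n_j}$ with $|\bn|$ odd, these remarks show that $p$ is admissible as soon as $p\geq7$ and $|\bn|\leq p-4$.

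We fix an admissible $p$; condition (3) forces $p\geq7$. By (1), the alternating form on $V_i$ can be scaled to be perfect on $\Lambda_i\otimes\Z_p$. Let $\omega\in\Z_p^\times$ have order $p-1$. We also fix a totally real field $F$ in which $p$ is unramified, and a surjective representation
\[
\bar\rho:\op{G}_F\to G(\F_p),\qquad\nu\circ\bar\rho=\bar\chi.
\]
All lifts of $\bar\rho$, local or global, are required to have multiplier $\chi$. Thus $W^*$ is the Tate dual of $W$.

\begin{lemma}\label{image}
Every lift $\rho_n:\op{G}_F\to G(\Z/p^n)$ is surjective. Moreover $H^1(G(\Z/p^n),W)=0$ if $W$ is one of $\Lambda_i/p$, $\h$ and $\h^*$.
\end{lemma}

\begin{proof}
Let $u=u_\alpha(1)$ be a root element for a positive root $\alpha$, with root vector $e_\alpha$. On $\op{Lie}G_{\F_p}=\g\oplus\F_p$ the operator $\op{Ad}u-1$ raises degrees. Therefore
\begin{equation}\label{norm zero}
\sum_{j=0}^{p-1}(\op{Ad}u)^j=(\op{Ad}u-1)^{p-1}=0.
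\end{equation}
It follows that every element of $G(\Z/p^2)$ congruent to $u$ has $p$-th power $u^p=1+pe_\alpha$. By the irreducibility of the factors, the image of $\rho_n$ modulo $p^2$ contains $1+p\g$ when $n\geq2$. The quotient of $G(\Z/p^2)$ by this subgroup is $G(\F_p)\times\Z/p$. The image surjects onto both of these groups, since $\chi$ is surjective. They have no common quotient, since $H(\F_p)$ is perfect. So $\rho_n$ is surjective modulo $p^2$. The $p$-th power map identifies the successive congruence quotients, and surjectivity modulo $p^n$ follows.

The central element $\zeta(\omega)$ acts on $\Lambda_i/p$ by $\omega$ and on $\h^*$ by $\omega^2$, so these modules have no cohomology. Now let $c$ be a cocycle with values in $\h$. Its restriction to the kernel of reduction modulo $p$ is an equivariant homomorphism, which factors through $\op{Lie}G_{\F_p}$. By \eqref{norm zero} we have $c(u^p)=0$, so this homomorphism vanishes on $\g$. It vanishes on the central line because $\h$ has no invariants. Hence $c$ is inflated from $G(\F_p)$, and its class is zero.
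\end{proof}

\subsection{Selmer structures}\label{ss selmer}
Let $W$ be a Galois module which is finite free over $\Z/p^m$, and put $\bar W:=W/p$. Assume that $H^0(F,\bar W)=0$. A \emph{Selmer structure} $\cF$ is a collection of subgroups $\cF_v\subset H^1(F_v,W)$, almost all of them the unramified subgroup. Its Selmer group $\Sel_\cF(W)$ consists of the classes in $H^1(F,W)$ whose restrictions lie in $\cF_v$ for all $v$. The annihilators of the $\cF_v$ form the dual structure on $W^*$.

We call $\cF$ \emph{compatible} if, for every $v$, the image of $\cF_v$ in $H^1(F_v,\bar W)$ equals its preimage under the map induced by $\bar W\simeq p^{m-1}W\subset W$. In that case $\cF$ defines a structure on $\bar W$, this operation commutes with duality, and
\begin{equation}\label{p torsion}
\Sel_\cF(\bar W)\simeq\Sel_\cF(W)[p].
\end{equation}

Let $\rho:\op{G}_F\to G(\Z_p)$ be a geometric lift, that is, one which is finitely ramified and de Rham above $p$. For a given $i$, put $T:=\Lambda_i\otimes\Z_p$, $V:=T\otimes\Q_p$ and $A:=V/T=A_{V_i}(\rho)$. The subspace $H^1_f(F_v,V)$ is the unramified subspace for $v\nmid p$ and the crystalline one for $v\mid p$. Its preimage in $H^1(F_v,T)$ is $H^1_f(F_v,T)$, and its image in $H^1(F_v,A)$ is $H^1_f(F_v,A)$. The latter groups define $\SelBK(A/F)$.

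Let $W:=T/p^m=A[p^m]$, and let $\cF^\rho_v$ be the image of $H^1_f(F_v,T)$ in $H^1(F_v,W)$. We use the following standard facts \cite[\S\S1.3--1.5]{Rubin}. The group $\cF_v^\rho$ is also the preimage of $H^1_f(F_v,A)$. It is the unramified subgroup if $v\nmid p$ and $\rho$ is unramified at $v$. The structure $\cF^\rho$ is compatible and self-dual, and
\begin{equation}\label{finite level}
\Sel_{\cF^\rho}(W)\simeq\SelBK(A/F)[p^m].
\end{equation}

\begin{lemma}\label{away from p}
Let $\rho^\circ$ and $\rho$ be geometric lifts, with divisible modules $A^\circ$ and $A$, and let $v\nmid p$. Suppose that $p^e$ kills $H^0(F_v,A^\circ)$ and that $\rho\equiv\rho^\circ\pmod{p^{m+e}}$. Then $\cF^\rho_v=\cF^{\rho^\circ}_v$ in $H^1(F_v,W)$.
\end{lemma}

\begin{proof}
We have $A[p^{m+e}]=A^\circ[p^{m+e}]$. So $H^0(F_v,A)$ has no element of order $p^{e+1}$, and it equals $H^0(F_v,A^\circ)$. For both lifts, then, $H^0(F_v,V)=0$, and hence $H^1_f(F_v,V)=0$. The local condition is therefore the image of the connecting map $H^0(F_v,A)\to H^1(F_v,A[p^m])$. This map is computed inside $A[p^{m+e}]$.
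\end{proof}

\section{Steinberg primes: local and global theory}\label{s 3}

Throughout this section we fix a lift $\rho_n:\op{G}_F\to G(\Z/p^n)$ and a finite set of primes $\Sigma$, containing those above $p$ and those at which $\rho_n$ ramifies. Let $K$ be the field cut out by $\rho_n$. It contains $\mu_{p^n}$. We treat two families $\cW$ of Galois modules over $R:=\Z/p^m$ in parallel.
\begin{itemize}
\item The \emph{adjoint family} has $m=1$ and consists of the modules $\h$ and $\h^*$.
\item The \emph{symplectic family} has $1\leq m\leq n$ and consists of the modules $\Lambda_i/p^m$.
\end{itemize}
Each family is closed under $W\mapsto W^*$. The reductions of its members are absolutely irreducible and pairwise non-isomorphic; note that $\zeta(\omega)$ distinguishes $\h$ from $\h^*$. The modules $W^{(0)}$ and $W^{(1)}$ are free of the same rank $h_W\geq1$.

In the adjoint family we pair $\h\times\h^*$ by evaluation and $\h^*\times\h$ by minus evaluation. In the symplectic family we use the alternating form. With these conventions the local Tate pairings satisfy $\langle x,y\rangle_v=\langle y,x\rangle_v$.

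\subsection{Local coordinates}

\begin{definition}
A \emph{Steinberg prime} for $\rho_n$ is a prime $\q$ of $K$, not above $\Sigma$, whose Frobenius element in $\op{Gal}(K/F)=G(\Z/p^n)$ is $\delta(\omega)$ or $z\delta(\omega)$. It is \emph{positive} in the first case and \emph{negative} in the second.
\end{definition}

We write $q$ for the prime of $F$ below $\q$ and $|q|$ for its norm, so that $|q|\equiv\omega\pmod{p^n}$. We choose a decomposition group above $\q$, a Frobenius element $\sigma_\q$ in it, and a generator $\tau_\q$ of the pro-$p$ quotient of its inertia group. Whenever we consider several Steinberg primes together, they are understood to lie above distinct primes of $F$.

At a negative prime, the eigenvalues of Frobenius on $\Lambda_i/p$ have the form $-\omega^j$. None of them equals $1$, by Definition \ref{admissible}(3). Local duality and the Euler characteristic formula give
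\begin{equation}\label{silent}
H^0(F_q,\Lambda_i/p^m)=H^1(F_q,\Lambda_i/p^m)=0\qquad\text{for negative }\q.
\end{equation}
For the rest of the section, primes of both signs are allowed for the adjoint family, but only positive primes for the symplectic family.

Locally at such a prime, $W^{(j)}$ is a sum of copies of $R(j)$, which has no cohomology unless $j\in\{0,1\}$. Thus
\[
H^1(F_q,W)=H^1(F_q,W^{(0)})\oplus H^1(F_q,W^{(1)}).
\]
The first summand is the unramified subgroup, and evaluation at $\sigma_\q$ identifies it with $W^{(0)}$. Evaluation at $\tau_\q$ identifies the second with $W^{(1)}$. Following \cite{MR}, we call the second summand the \emph{transverse} subgroup. Each summand is the exact annihilator of the summand of the same name for $W^*$.

Fix a basis of $W^{(0)}$ for every $W\in\cW$. For $W=\h^*$ we take the basis dual to the simple root vectors. A \emph{slot} for $W$, and for $W^*$, is a pair $a=(\q,i)$ with $1\leq i\leq h_W$. We write $[\q]$ for the set of slots at $\q$, and $[Q]$ for the set of slots at a set of primes $Q$. For $x\in H^1(F_q,W)$, let $\fr_a(x)\in R$ be the $i$-th coordinate of its unramified component. Let $\ram_a(x)\in R$ be its pairing with the $i$-th basis vector of $H^1(F_q,W^{*(0)})$. These are coordinates on $H^1(F_q,W)$, and
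\begin{equation}\label{pairing}
\langle x,y\rangle_q=\sum_{a\in[\q]}\big(\fr_a(x)\ram_a(y)+\ram_a(x)\fr_a(y)\big).
\end{equation}

Order the Steinberg primes of a given sign by $|q|$. Taking a limit of normalized counting measures along an ultrafilter, we obtain a finitely additive probability measure which is defined on all sets of such primes and extends natural density. The words \emph{measure} and \emph{uniformly distributed} refer to this measure.

\begin{lemma}\label{chebotarev}
Let $c_j\in H^1(F,W_j)$ be finitely many classes, with $W_j\in\cW$. Suppose that for every $W\in\cW$, the reductions of the $c_j$ with $W_j=W$ are linearly independent in $H^1(F,\bar W)$. As $\q$ varies over the Steinberg primes of a given sign, the vector $(\fr_a(c_j))_{j,\,a\in[\q]}$ is uniformly distributed.
\end{lemma}

\begin{proof}
Choose cocycles, and let $c=(c_j)$. Its restriction to $\op{G}_K$ is an equivariant homomorphism into $\prod W_j$. We claim that it is surjective. It suffices to check this modulo $p$, where the target is semisimple. A proper submodule is killed by a non-trivial $\F_p$-linear combination of the projections onto the copies of a single $\bar W$. If the claim failed, the corresponding combination of the reduced classes would vanish on $\op{G}_K$. It would then be zero by Lemma \ref{image}, contrary to the hypothesis.

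Let $g$ be $\delta(\omega)$ or $z\delta(\omega)$, according to the sign. If $\rho_n(\sigma)=g$ and $\gamma\in\op{G}_K$, then
\[
c(\gamma\sigma)=c(\gamma)+c(\sigma),\qquad c(\gamma\sigma\gamma^{-1})=c(\sigma)+(1-g)c(\gamma).
\]
So the projection of $c(\sigma)$ to $\prod W_j^{(0)}$ is invariant under conjugation by $\op{G}_K$, and it is equidistributed as $\sigma$ varies in the fibre above $g$. The Steinberg primes in question correspond to the primes of $K^{\langle g\rangle}$ which have degree one over $F$ and Frobenius $g$. The lemma follows from the Chebotarev density theorem over $K^{\langle g\rangle}$.
\end{proof}

\subsection{The linking matrix}
For each $W\in\cW$, let $\cF$ be a compatible Selmer structure which is unramified outside $\Sigma$. Assume that the structures on $W$ and $W^*$ are dual and that
\begin{equation}\label{balanced}
d_W:=\dim\Sel_\cF(\bar W)=\dim\Sel_\cF(\bar W^*).
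\end{equation}
At a Steinberg prime, $\cF$ is given by the equations $\ram_a=0$. For a finite set of slots $I$, let $\cF(I)$ be obtained by replacing $\ram_a=0$ with $\fr_a=0$ for each $a\in I$. This structure is again compatible, and by \eqref{pairing} the structures $\cF(I)$ on $W$ and $W^*$ are dual. In particular $\cF([Q])$ is transverse at $Q$ and agrees with $\cF$ elsewhere. We call $I$ a \emph{base} for $W$ if
\[
\Sel_{\cF(I)}(W)=0\quad\text{and}\quad\Sel_{\cF(I)}(W^*)=0.
\]

\begin{lemma}\label{base}
There is a base for $W$ with exactly $d_W$ elements.
\end{lemma}

\begin{proof}
Let $(x_j)$ and $(y_j)$ be bases of the two spaces in \eqref{balanced}, with $x_j=y_j$ if $W=W^*$. By Lemma \ref{chebotarev} with $m=1$, there are slots $a_1,\dots,a_{d_W}$ at distinct primes such that $(\fr_{a_i}(x_j))$ and $(\fr_{a_i}(y_j))$ are identity matrices. Let $I$ be the set of these slots, and let $x\in\Sel_{\cF(I)}(\bar W)$. Global reciprocity for $x$ and $y_j$ gives $\ram_{a_j}(x)=0$. Hence $x\in\Sel_\cF(\bar W)$. Since $\fr_{a_j}(x)=0$ for all $j$, we get $x=0$. The same argument applies to $W^*$, and \eqref{p torsion} finishes the proof.
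\end{proof}

Let $I$ be any base. For a slot $a$, put
\[
(\phi_a,\psi_a):=\begin{cases}(\fr_a,\ram_a)&\text{if }a\in I,\\(\ram_a,\fr_a)&\text{if }a\notin I.\end{cases}
\]
Thus $\cF(I)$ is given at $a$ by $\phi_a=0$. Let $J$ be a finite set of slots, and drop these equations for $a\in J$. By Poitou--Tate duality \cite[Theorem 1.7.3]{Rubin} and the definition of a base, $(\phi_a)_{a\in J}$ is an isomorphism from the resulting Selmer group onto $R^J$. Let $\kappa^W_b$, for $b\in J$, be the classes that correspond to the standard basis. The class $\kappa_b^W$ does not depend on $J$, and the reductions of these classes are linearly independent. We define the \emph{linking matrix} by
\[
L^W_{a,b}:=\psi_a(\kappa^W_b),
\]
and write $L^W_{J,J'}$ for its submatrix with rows $J$ and columns $J'$.

\begin{lemma}\label{linking}
The linking matrix has the following properties.
\begin{enumerate}
\item $L^{W^*}=-\tp L^W$. In the symplectic family, $L^W$ is therefore alternating.
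\item If $Q$ is a finite set of Steinberg primes which do not occur in $I$, and $J=I\cup[Q]$, then $\Sel_{\cF([Q])}(W)\simeq\ker L^W_{J,J}$.
\item If $I$ has $d_W$ elements, then $L^W_{I,I}\equiv0\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{pairing}, global reciprocity for $\kappa^W_b$ and $\kappa_a^{W^*}$ reads $L^{W^*}_{b,a}+L^W_{a,b}=0$. This is (1). The group in (2) consists of the combinations of the $\kappa^W_b$, $b\in J$, on which $\psi_a$ vanishes for every $a\in J$. This proves (2). Applying (2) modulo $p$ with $Q$ empty, we find that the reduction of $L^W_{I,I}$ has a kernel of dimension $d_W$, which gives (3).
\end{proof}

Fix a base $I_W=I_{W^*}$ for each $W\in\cW$. In the next statement, each block stands for a collection of matrices, one for every $W\in\cW$. The order of the quantifiers is important: the blocks $C_{ij}$ may depend on the $D_i$.

\begin{proposition}\label{selection}
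Fix a sign, an integer $k\geq1$, and blocks $P_1,\dots,P_k$, where $P_i^W$ has $h_W$ rows and has columns indexed by $I_W$. Then there are square blocks $D_1,\dots,D_k$, with $D_i^{W^*}=-\tp D_i^W$, which have the following property. For any square blocks $C_{ij}$, $i\neq j$, with $C^{W^*}_{ij}=-\tp C^W_{ji}$, there are Steinberg primes $\q_1,\dots,\q_k$ of the given sign, not occurring in the bases, such that
\[
L_{[\q_i],I}=P_i,\qquad L_{[\q_i],[\q_i]}=D_i,\qquad L_{[\q_i],[\q_j]}=C_{ij}\quad(i\neq j).
\]
\end{proposition}

\begin{proof}
We discard the finitely many Steinberg primes which lie over the primes of $F$ involved in the bases. For the others we have $L^W_{a,b}=\fr_a(\kappa_b^W)$ when $a\in[\q]$. By Lemma \ref{chebotarev}, the set of $\q$ with $L_{[\q],I}=P_i$ has positive measure. The block $L_{[\q],[\q]}$ takes finitely many values. It is therefore constant on a subset $\cP_i$ of positive measure, and we let $D_i$ be its value there.

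Let $\cP$ be any set of positive measure and $C$ any square block. Call $\q$ \emph{exceptional} for $(\cP,C)$ if
\[
\{\q'\in\cP: L_{[\q'],[\q]}=C\}
\]
has measure zero. We claim that only finitely many primes are exceptional. Take $e$ exceptional primes above distinct primes of $F$. By Lemma \ref{chebotarev}, the $e$ functions $\q'\mapsto L_{[\q'],[\q]}$ are independent and uniformly distributed in the finite set $\Omega$ of all square blocks. Almost every element of $\cP$ avoids the value $C$ for each of them. So $\cP$ has measure at most $(1-1/\#\Omega)^e$, and this bounds $e$.

Now let the $C_{ij}$ be given. The set $\cP_1$ is infinite, so it contains a prime $\q_1$ which is not exceptional for any $(\cP_j,C_{j1})$ with $j>1$. Replace each such $\cP_j$ by the subset on which $L_{[\q'],[\q_1]}=C_{j1}$. These subsets still have positive measure, so we can choose $\q_2$ in the same way, and so on. This gives the required blocks below the diagonal. Those above the diagonal are then correct by Lemma \ref{linking}(1).
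\end{proof}

\subsection{Prescribing the Selmer groups}

\begin{proposition}\label{kill}
For the adjoint family, there is a finite set $Q$ of negative primes such that $\Sel_{\cF([Q])}(W)=0$ for all $W\in\cW$.
\end{proposition}

\begin{proof}
Choose bases as in Lemma \ref{base}, and let $k\geq d_W+2$ for all $W$. We describe the input to Proposition \ref{selection} for one factor $\h$. The different factors are treated independently. Write $d=d_\h$ and $h=h_\h$. Let $Z$ be the set of slots $(\q_i,1)$ with $i\leq d$, and let $Y:=[Q]\setminus Z$. Choose the $P_i$ so that, for both $\h$ and $\h^*$, the columns of $L_{[Q],I}$ are the standard basis vectors indexed by $Z$. Since $L_{I,I}=0$, expansion along the rows and columns in $I$ gives
\begin{equation}\label{expansion}
\det L_{I\cup Z\cup Y,\,I\cup Z\cup Y}=\pm\det L_{Y,Y}.
\end{equation}

Once the $D_i$ are fixed, $\det L^\h_{Y,Y}$ is a polynomial in the entries that join slots at different primes. It has degree at most one in each entry. List $Y$ prime by prime. Since $\#Y\geq2h$, the cyclic shift by $h$ places moves every slot to a different prime. The corresponding monomial occurs with coefficient $\pm1$. So the polynomial is non-zero, and therefore it has a non-zero value over $\F_p$. Choose the $C_{ij}$ accordingly, and apply Lemma \ref{linking}.
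\end{proof}

\begin{proposition}\label{prescribe}
For the symplectic family, let $M_W$ be a finite $R$-module for each $W\in\cW$. For every sufficiently large $k$ there is a set $Q$ of $k$ positive primes such that, for all $W\in\cW$,
\[
\Sel_{\cF([Q])}(W)\simeq R^{r_W}\oplus M_W\oplus M_W,
\]
where $r_W\in\{0,1\}$ is congruent to $d_W+kh_W$ modulo $2$.
\end{proposition}

\begin{proof}
Choose bases as in Lemma \ref{base}. Again we describe the input to Proposition \ref{selection} for one $W$, which we drop from the notation. Write $M=\bigoplus_{j=1}^s\Z/p^{e_j}$. Let $\Phi$ be the direct sum of the matrices $\left(\begin{smallmatrix}0&p^{e_j}\\-p^{e_j}&0\end{smallmatrix}\right)$ and a zero matrix of size $r$. It is alternating, it has size $w:=2s+r$, and its kernel is $R^r\oplus M\oplus M$. Assume that $k\geq d+2s+3$, and divide $[Q]$ into
\[
Z:=\{(\q_i,1):i\leq d\},\qquad X:=\{(\q_i,1):d<i\leq d+w\},\qquad Y:=[Q]\setminus(Z\cup X).
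\]
The number $\#Y=kh-d-w$ is even and at least $2h$. Choose the $P_i$ so that the columns of $L_{[Q],I}$ are the standard basis vectors indexed by $Z$. Proposition \ref{selection} now supplies alternating blocks $D_i$. We choose the entries that join slots at different primes in three steps.

First consider the entries of $L_{Y,Y}$. List $Y$ prime by prime, and match the $j$-th slot with the $(j+\#Y/2)$-th. Matched slots lie at different primes. So the Pfaffian of $L_{Y,Y}$, as a polynomial in the free entries, has a monomial with coefficient $\pm1$. It has degree at most one in each entry, so we can make it a unit. Put $E:=I\cup Z\cup Y$. By Lemma \ref{linking}(3), the identity \eqref{expansion} holds modulo $p$. Hence $L_{E,E}$ is invertible, whatever the remaining entries are.

Second, set all remaining free entries outside $L_{X,X}$ equal to zero. This determines $L_{E,E}$, $L_{E,X}$ and $L_{X,E}$.

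Third, the slots in $X$ lie at distinct primes, so $L_{X,X}$ can be any alternating matrix. We take
\[
L_{X,X}:=\Phi+L_{X,E}L_{E,E}^{-1}L_{E,X}.
\]
The Schur complement of $L_{E,E}$ in $L_{E\cup X,E\cup X}$ is then $\Phi$. So the kernel of the latter matrix is isomorphic to $\ker\Phi$. Since $E\cup X=I\cup[Q]$, the result follows from Lemma \ref{linking}(2).
\end{proof}

\section{Deformations with regular monodromy}\label{s 4}

We now construct lifts whose Bloch--Kato structures are the structures $\cF([Q])$ of the previous section. From here on we assume that $\bar\rho$ is \emph{odd}. This means that for every real place $v$ and every factor $\h$, the dimension of $H^0(F_v,\h)$ equals the number $n_\h$ of positive roots of $\h$.

\subsection{Local deformation conditions}
Two lifts are \emph{strictly equivalent} if they are conjugate by an element which is trivial modulo $p$. We write $\op{G}_v$ for a decomposition group at $v$.

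\begin{definition}\label{smooth}
A \emph{smooth condition} at a prime $v$ is a pair $(\cC_v,\cN_v)$ of the following kind.
\begin{enumerate}
\item For each $n\geq1$, $\cC_v(\Z/p^n)$ is a non-empty set of lifts of $\bar\rho|_{\op{G}_v}$, stable under strict equivalence. Reduction maps $\cC_v(\Z/p^{n+1})$ onto $\cC_v(\Z/p^n)$.
\item $\cN_v$ is a subspace of $H^1(F_v,\g)$. If $\varrho\in\cC_v(\Z/p^{n+1})$ and the class of the cocycle $c$ lies in $\cN_v$, then $(1+p^nc)\varrho\in\cC_v(\Z/p^{n+1})$.
\item $\cN_v$ is a direct sum of subspaces $\cN_{v,\h}\subset H^1(F_v,\h)$, and
\[
\dim\cN_{v,\h}-\dim H^0(F_v,\h)=\begin{cases}[F_v:\Q_p]\,n_\h&\text{if }v\mid p,\\0&\text{if }v\nmid p.\end{cases}
\]
\end{enumerate}
A lift to $\Z_p$ satisfies $\cC_v$ if all of its reductions do.
\end{definition}

We need two examples. In both, compactness shows that a lift to $\Z_p$ which satisfies the condition has the stated shape over $\Z_p$.

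Let $v\mid p$. We say that $\bar\rho$ is \emph{generic ordinary} at $v$ if, for some choice of $\op{G}_v$, we have $\bar\rho(\op{G}_v)\subset B(\F_p)$, and the projection $\lambda_v:\op{G}_v\to\mathbb T(\F_p)$ has the following properties.
\begin{itemize}
\item On inertia $\lambda_v=\xi_v\circ\bar\chi$, for a cocharacter $\xi_v$ with $\nu\circ\xi_v=\op{id}$ and $\langle\alpha,\xi_v\rangle>0$ for all positive roots $\alpha$.
\item $\alpha\circ\lambda_v\notin\{1,\bar\chi\}$ for all positive roots $\alpha$.
\item $\mu\circ\lambda_v\neq1$ for all weights $\mu$ of all the $V_i$.
\end{itemize}
The \emph{ordinary condition} consists of the lifts which are strictly equivalent to a lift with values in $B$ whose projection to $\mathbb T$ equals $\xi_v\circ\chi$ on inertia. Let $\mathfrak b\subset\g$ be the Borel subalgebra. The second property says that $\g/\mathfrak b$ and $(\g/\mathfrak b)(1)$ have no trivial constituent. Under this hypothesis the ordinary condition is smooth \cite[\S4.1]{Patrikis}. An ordinary lift to $\Z_p$ is semistable \cite{PR}, and in particular de Rham.

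\begin{remark}\label{generic example}
Suppose that $\lambda_v=(\delta\circ\bar\chi)(\eta\circ\theta)$, where $\theta$ is an unramified character with $\theta^2\neq1$. A root of height $j$ then gives the character $\bar\chi^j\theta^{2j}$, and a weight of degree $j$ gives $\bar\chi^j\theta^{2j-1}$. By Definition \ref{admissible}(3), the three properties hold with $\xi_v=\delta$.
\end{remark}

Next let $\q$ be a Steinberg prime for some $\rho_n$. Put $\epsilon:=1$ if $\q$ is positive and $\epsilon:=z$ if it is negative. The \emph{Steinberg condition} consists of the lifts which are strictly equivalent to a tame lift of the form
\begin{equation}\label{steinberg}
\sigma_\q\mapsto\epsilon\,\delta(|q|),\qquad\tau_\q\mapsto\exp N,
\end{equation}
where $N$ is a combination of the simple root vectors with coefficients in $p\Z_p$. These formulas respect the relation $\sigma_\q\tau_\q\sigma_\q^{-1}=\tau_\q^{|q|}$. Let $\cN_q$ be the transverse subgroup. Twisting a lift modulo $p^{j+1}$ by the cocycle $\sigma_\q\mapsto0$, $\tau_\q\mapsto Y\in\g^{(1)}$ replaces $N$ by $N+p^jY$. Moreover $H^0(F_q,\h)=\h^{(0)}$ has the same dimension as $\h^{(1)}$. So this condition is smooth. It is satisfied by $\rho_n$, with $N=0$. We say that a Steinberg lift to $\Z_p$ is \emph{regular} if all coefficients of $N$ are non-zero.

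\subsection{The Bloch--Kato conditions}
Fix $i$, and keep the notation $T$, $V$ and $W=T/p^m$ of \S\ref{ss selmer}.

\begin{lemma}\label{at p}
Let $v\mid p$. Suppose that $\rho$ and $\rho^\circ$ satisfy the same ordinary condition at $v$ and are congruent modulo $p^m$. Then $\cF^\rho_v=\cF^{\rho^\circ}_v$.
\end{lemma}

\begin{proof}
Choose $\gamma\equiv1\pmod p$ such that $\gamma^{-1}\rho\gamma$ has the shape in the ordinary condition. Let $T^+$ be the translate by $\gamma$ of the sum of the weight spaces with $\langle\mu,\xi_v\rangle\geq1$. Put $T^-:=T/T^+$ and $V^\pm:=T^\pm\otimes\Q_p$. No constituent of $T/p$ under $\op{G}_v$ is trivial, and by self-duality none is cyclotomic. So every subquotient of $T$ has vanishing $H^0$ and $H^2$.

By \cite[Corollary 3.8.4]{BK}, both $H^1_f(F_v,V^+)$ and $H^1_f(F_v,V)$ have dimension $[F_v:\Q_p]\dim V^+$. This is also the dimension of $H^1(F_v,V^+)$, which injects into $H^1(F_v,V)$. Hence $H^1_f(F_v,V)=H^1(F_v,V^+)$. Since $H^1(F_v,T^-)$ is torsion free, we get $H^1_f(F_v,T)=H^1(F_v,T^+)$. Since $H^2(F_v,T^+)=0$, the group $\cF^\rho_v$ is the image of $H^1(F_v,T^+/p^m)$.

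Finally, $H^0(F_v,\g/\mathfrak b)=0$ implies, by induction on $m$, that $\rho(\op{G}_v)$ fixes only one point of $(G/B)(\Z/p^m)$ lifting the base point. So $T^+/p^m$ depends only on $\rho$ modulo $p^m$.
\end{proof}

\begin{lemma}\label{at q}
Let $\q$ be a positive Steinberg prime for the reduction of $\rho$ modulo $p^m$. If $\rho$ is regular Steinberg at $\q$, then $\cF^\rho_q$ is the transverse subgroup of $H^1(F_q,W)$.
\end{lemma}

\begin{proof}
Choose $\gamma$ such that $\gamma^{-1}\rho\gamma$ is given by \eqref{steinberg}. The invariants of this representation on $V$ form the kernel of $N$ on $V^{(0)}$, which is zero by \eqref{lefschetz}. Thus $H^1_f(F_q,V)=0$, and $H^1_f(F_q,T)$ is the torsion subgroup of $H^1(F_q,T)$.

The lattice $T^+:=\gamma\bigoplus_{j\geq1}T^{(j)}$ is stable under $\op{G}_q$. The quotient $T/T^+$ contains $\gamma T^{(0)}$ as a submodule with trivial action. Its other graded pieces have no cohomology. Hence $H^1(F_q,T/T^+)=\op{Hom}(\op{G}_q,\gamma T^{(0)})$ is torsion free, and $H^1_f(F_q,T)$ lies in the image of $H^1(F_q,T^+)$.

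Modulo $p^m$, the element $\gamma$ commutes with $\delta(\omega)$. So $T^+/p^m=\bigoplus_{j\geq1}W^{(j)}$, and $\cF^\rho_q$ is contained in the transverse subgroup. Each of the two groups is its own annihilator, so they are equal.
\end{proof}

\subsection{The lifting results}
Suppose that a smooth condition is given at every prime of a finite set $\Sigma$ which contains the primes above $p$. A lift is \emph{of type $\Sigma$} if it satisfies these conditions and is unramified outside $\Sigma$. When Steinberg primes are added to $\Sigma$, they always carry the Steinberg condition.

The spaces $\cN_{v,\h}$ define a Selmer structure $\cN$ on each $\h$, and we give $\h^*$ the dual structure. Neither module has global invariants. By Definition \ref{smooth}(3) and oddness, the local terms in the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} add up to zero. Thus \eqref{balanced} holds, and section \ref{s 3} applies to $\cN$.

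\begin{proposition}\label{lift}
Let $\rho_n$ be a lift modulo $p^n$ of type $\Sigma$. There is a finite set $Q^-$ of negative primes such that $\rho_n$ lifts to a representation $\op{G}_F\to G(\Z_p)$ of type $\Sigma\cup Q^-$.
\end{proposition}

\begin{proof}
By Proposition \ref{kill} we can choose $Q^-$ so that the Selmer group of $\g^*$ for $\cN([Q^-])$ vanishes. Put $\Sigma':=\Sigma\cup Q^-$, and let $\op{G}_{\Sigma'}$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma'$ and infinity. By Poitou--Tate duality, the map $H^2(\op{G}_{\Sigma'},\g)\to\bigoplus_{v\in\Sigma'}H^2(F_v,\g)$ is injective, and the map
\[
H^1(\op{G}_{\Sigma'},\g)\to\bigoplus_{v\in\Sigma'}H^1(F_v,\g)/\cN_v
\]
is surjective. Let $\rho_j$ be a lift modulo $p^j$ of type $\Sigma'$. It lifts locally at every prime of $\Sigma'$, so by the injectivity it lifts to $\op{G}_{\Sigma'}\to G(\Z/p^{j+1})$. At each $v\in\Sigma'$ this lift differs from a member of $\cC_v$ by a class in $H^1(F_v,\g)$. By the surjectivity and Definition \ref{smooth}(2), a twist by a global class makes it of type $\Sigma'$. We start from $\rho_n$ and pass to the limit.
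\end{proof}

\begin{proposition}\label{regular lift}
Let $n\geq1$, let $\rho_{n+1}$ be a lift modulo $p^{n+1}$ of type $\Sigma$, and let $Q$ be a finite set of positive Steinberg primes for $\rho_{n+1}$. Then there are a finite set $Q^-$ of negative primes and a lift $\rho:\op{G}_F\to G(\Z_p)$ of type $\Sigma\cup Q\cup Q^-$, such that $\rho\equiv\rho_{n+1}\pmod{p^n}$ and $\rho$ is regular at every prime of $Q$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{kill} to the structure $\cN([Q])$. We obtain a set $Q_0$ of negative primes for $\rho_{n+1}$ such that $I:=[Q\cup Q_0]$ is a base for $\cN$, for every factor $\h$. Note that $\psi_a=\ram_a$ for $a\in I$.

Now apply Proposition \ref{selection} with the negative sign and $k=2$. Write $b_1=(\q_1,1)$ and $b_2=(\q_2,1)$. By Lemma \ref{linking}(1), we can choose the blocks $P_i^{\h^*}$ so that
\[
L^\h_{a,b_1}=1\quad\text{and}\quad L^\h_{a,b_2}=0\qquad\text{for all }a\in I.
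\]
Given $D_1$ and $D_2$, take $C^\h_{12}:=-D_1^\h$ and $C^\h_{21}:=-D_2^\h$. For the resulting primes $\q_1,\q_2$, consider
\[
c:=\sum_\h\big(\kappa^\h_{b_1}+\kappa^\h_{b_2}\big)\in H^1(F,\g).
\]
Its coordinates $\fr_a$ at $\q_1$ and at $\q_2$ are the first columns of $D_1+C_{12}$ and of $C_{21}+D_2$, and these vanish. So $c$ is transverse at $\q_1$ and $\q_2$. By construction it is also transverse at $Q\cup Q_0$, lies in $\cN_v$ for $v\in\Sigma$, and is unramified elsewhere. Furthermore $\ram_a(c)=1$ for all slots $a$ at $Q$. Thus, for $\q\in Q$, every simple root vector occurs in $c(\tau_\q)\in\g^{(1)}$ with a non-zero coefficient.

The twist $\rho':=(1+p^nc)\rho_{n+1}$ is therefore of type $\Sigma\cup Q\cup Q_0\cup\{\q_1,\q_2\}$. By Proposition \ref{lift} it lifts to a representation $\rho$ over $\Z_p$, at the cost of further negative primes. For $\q\in Q$ we have $\rho(\tau_\q)\equiv1+p^nc(\tau_\q)$ modulo $p^{n+1}$, and this congruence is preserved by strict equivalence. Hence the element $N$ of \eqref{steinberg} is congruent to $p^nc(\tau_\q)$ modulo $p^{n+1}$. All its coefficients are non-zero.
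\end{proof}

\section{Main results}\label{s 5}

We first prove the statement for a given residual representation. Theorems \ref{main thm} and \ref{modular thm} then follow by constructing suitable residual representations.

\begin{theorem}\label{main thm aux}
Let $p$ be admissible for $V_1,\dots,V_l$, and let $F$ be a totally real field in which $p$ is unramified. Let $\rho^\circ:\op{G}_F\to G(\Z_p)$ be a representation with multiplier $\chi$ such that
\begin{enumerate}
\item its reduction $\bar\rho$ is surjective, odd, and generic ordinary at all $v\mid p$;
\item it is of type $\Sigma$, for smooth conditions which are the ordinary ones at $v\mid p$;
\item $H^0(F_v,A_{V_i}(\rho^\circ))$ is finite for all $i$ and all $v\in\Sigma$ not above $p$.
\end{enumerate}
Let $M_1,\dots,M_l$ be finite abelian $p$-groups, let $n_0\geq1$, and let $\varepsilon\in\{0,1\}$. Define $r_i\in\{0,1\}$ by
\[
r_i\equiv\op{corank}\SelBK(A_{V_i}(\rho^\circ)/F)+\varepsilon\,h(V_i)\pmod2.
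\]
Then there are infinitely many surjective geometric representations $\rho\equiv\rho^\circ\pmod{p^{n_0}}$, with multiplier $\chi$ and satisfying the given conditions at $\Sigma$, such that for all $i$
\[
\SelBK(A_{V_i}(\rho)/F)\simeq(\Q_p/\Z_p)^{r_i}\oplus M_i\oplus M_i.
\]
\end{theorem}

\begin{proof}
Choose $m\geq1$ such that $p^{m-1}$ kills every $M_i$. Choose $e$ such that $p^e$ kills the groups in (3), and let $n\geq\max\{n_0,m+e\}$. We apply section \ref{s 3} to the reduction of $\rho^\circ$ modulo $p^{n+1}$, the modules $W_i:=\Lambda_i/p^m$, and the structures $\cF:=\cF^{\rho^\circ}$.

By \cite[Theorems 1 and 2]{Flach}, the Tate--Shafarevich groups under consideration carry non-degenerate alternating pairings. They therefore have even $p$-rank. Hence $d_{W_i}$ has the same parity as the corank of $\SelBK(A_{V_i}(\rho^\circ)/F)$. Let $k$ be large and congruent to $\varepsilon$ modulo $2$. Proposition \ref{prescribe} gives a set $Q$ of $k$ positive primes such that
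\[
\Sel_{\cF([Q])}(W_i)\simeq(\Z/p^m)^{r_i}\oplus M_i\oplus M_i\qquad\text{for all }i.
\]
Let $\rho$ and $Q^-$ be given by Proposition \ref{regular lift}. The representation $\rho$ is finitely ramified and ordinary, hence geometric. It is surjective by Lemma \ref{image}. Since $\rho\equiv\rho^\circ\pmod{p^n}$, both representations define the same Galois modules $W_i$.

We claim that $\cF^\rho=\cF([Q])$, and we check this prime by prime.
\begin{itemize}
\item At $v\mid p$ it is Lemma \ref{at p}.
\item At the other primes of $\Sigma$ it is Lemma \ref{away from p}.
\item At the primes of $Q$ it is Lemma \ref{at q}.
\item At the primes of $Q^-$ the local cohomology vanishes, by \eqref{silent}.
\item At all remaining primes both conditions are unramified.
\end{itemize}

By \eqref{finite level} we conclude that
\[
\SelBK(A_{V_i}(\rho)/F)[p^m]\simeq(\Z/p^m)^{r_i}\oplus M_i\oplus M_i.
\]
The Selmer group is cofinitely generated, and $p^{m-1}M_i=0$. If $r_i=0$, it is therefore isomorphic to $M_i\oplus M_i$. If $r_i=1$, it is the sum of $M_i\oplus M_i$ and a group which is either $\Q_p/\Z_p$ or cyclic of order at least $p^m$. The second possibility would give a Tate--Shafarevich group of odd $p$-rank, so it does not occur.

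Finally, $\rho$ is ramified at all $k$ primes of $Q$. Since $k$ can be arbitrarily large, we obtain infinitely many representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $p$ be admissible. Since the Weyl group contains $-1$, all exponents of $H$ are odd. Decomposing a factor $\h$ under a principal $\op{SL}_2$, we see that the fixed space of $\delta(-1)$ has dimension equal to the sum of the exponents, which is $n_\h$. Let $\theta$ be the unramified character of $\op{G}_{\Q_p}$ which sends Frobenius to $\omega$ modulo $p$, and put $\lambda:=(\delta\circ\bar\chi)(\eta\circ\theta)$.

We use the following result of Calegari \cite[Proposition 3.2]{Calegari}, which rests on a theorem of Moret-Bailly. Given a finite group, and homomorphisms to it from the local Galois groups at finitely many places of $\Q$, there is a number field in which these places split completely, together with a Galois extension having the given group and the given local behaviour. The extension can be taken linearly disjoint from any given number field.

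We obtain a totally real field $F_0$ in which $p$ splits completely, and a surjection $\bar\rho_0:\op{G}_{F_0}\to G(\F_p)$. Up to conjugacy it equals $\lambda$ at all primes above $p$ and sends all complex conjugations to $\delta(-1)$. The field it cuts out is linearly disjoint from $\Q(\mu_p)$.

The character $(\nu\circ\bar\rho_0)\bar\chi^{-1}$ is trivial at the places above $p$ and $\infty$. So it cuts out a totally real field $F_1$ in which $p$ splits completely. Since $(\bar\rho_0,\bar\chi)$ maps onto $G(\F_p)\times\F_p^\times$, the restriction of $\bar\rho_0$ to $\op{G}_{F_1}$ is still surjective. By weak approximation and Krasner's lemma there is a totally real extension $F/F_1$ which is split above $p$, which removes all ramification of $\bar\rho_0$ away from $p$, and which is totally ramified at one prime where $\bar\rho_0$ is unramified. The last property ensures that $\bar\rho:=\bar\rho_0|_{\op{G}_F}$ is surjective. This representation is odd, has multiplier $\bar\chi$, and is unramified outside $p$. It is generic ordinary by Remark \ref{generic example}.

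Proposition \ref{lift} with $n=1$ gives an ordinary lift $\rho^\circ$ which is unramified outside $p$ and a finite set of negative Steinberg primes. At these primes, hypothesis (3) of Theorem \ref{main thm aux} holds by \eqref{silent}. That theorem now gives the result. If $h(V_1)$ is odd, the two choices of $\varepsilon$ give the two values of $r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular thm}]
Take $H=\op{SL}_2^t$. Then $G$ is the group of $t$-tuples in $\op{GL}_2$ with a common determinant. Let the $V_i$ be the representations $V_\bn:=\bigotimes\op{Sym}^{n_j}$ in the statement. Their extensions to $G$ are the twists by $\nu^{(1-|\bn|)/2}$. We saw in \S\ref{ss group} that $p$ is admissible.

There is an elliptic curve over $\F_p$ with trace of Frobenius $2$. The product of $t$ independent generic Weierstrass curves over $\Q$ has mod $p$ Galois image $G(\F_p)$. Hilbert's irreducibility theorem is compatible with congruence conditions at $p$. So there are elliptic curves $E_1,\dots,E_t$ over $\Q$, all with good reduction at $p$ and $a_p=2$, whose $p$-torsion gives a surjection $\bar\rho:\op{G}_\Q\to G(\F_p)$. It is odd. It is generic ordinary by Remark \ref{generic example}, since $2^2\neq1$ in $\F_p$.

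At a prime $\ell\neq p$, every two-dimensional residual representation has a smooth condition with fixed determinant, by the work of Ramakrishna \cite{Ram}; see also \cite{Taylor} and \cite[\S4.4]{GR}. At each ramified $\ell\neq p$ we take the product of these conditions over the $t$ factors. Proposition \ref{lift} gives a lift $\rho^\circ$ which satisfies hypotheses (1) and (2) of Theorem \ref{main thm aux}.

Consider any finitely ramified lift of $\bar\rho$ which satisfies our ordinary condition. Each of its $t$ components has determinant $\chi$ and is ordinary and $p$-distinguished. The reduction of the component is surjective, and it is modular by \cite{BCDT}. By the modularity lifting theorem of \cite{Wiles, TW, Diamond}, the component is the Tate module of an ordinary newform of weight $2$ and trivial character.

In particular, the components of $\rho^\circ$ have Weil--Deligne representations which are pure of weight $-1$ at every $\ell\neq p$ \cite{Carayol}. Purity is preserved by tensor products and direct summands. So $V_\bn\circ\rho^\circ$ is pure of weight $-1$ at $\ell$, and it has no invariants under $\op{G}_\ell$. This is hypothesis (3).

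We now apply Theorem \ref{main thm aux}. The components of the resulting representations come from newforms $f_1,\dots,f_t$, as we have just seen. The final assertion holds because $h(V_\bn)=1$ for a symmetric power and $h(V_\bn)=3$ for the triple product.
\end{proof}

\end{document}
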